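\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
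\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Norm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Sharp bounds for the pathwise structure of fluctuations]{Sharp moment bounds for the pathwise structure of fluctuations in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear elliptic systems whose coefficients are a local function of a Gaussian field with covariance decaying like $|x|^{-\beta}$. Duerinckx, Gloria, and Otto showed that the two-scale expansion of the homogenization commutator is accurate in the fluctuation scaling, with an error that has some stretched exponential moments. We find the optimal form of this estimate for all $d\ge2$ and $\beta>0$, under the same assumptions. The error satisfies a Bernstein-type inequality, with a Gaussian and an exponential regime, up to deviations of order one. A scalar example gives a matching lower bound in this whole range. For $\beta>d$, the optimal exponent of stochastic integrability is $\frac{2d}{d+2}$. The known convergence rate is sharp except for $\beta=2<d$, where we remove its logarithmic factor.
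\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article determines the size and the tails of the error in the pathwise theory of fluctuations of~\cite{DGO1,DGO2}, for Gaussian coefficient fields. Let $\Aa$ be a stationary ergodic coefficient field on $\R^d$ such that, for some $\lambda>0$,
\begin{equation}\label{ell}
|\Aa(x)\xi|\le|\xi|,\qquad \int\nabla u\cdot\Aa\nabla u\ge\lambda\int|\nabla u|^2,\qquad x,\xi\in\R^d,\quad u\in C_c^\infty(\R^d).
\end{equation}
The notation is scalar, but systems are allowed, and repeated indices are summed. Given $f\in C^\infty_c(\R^d)^d$ and $\Aa_\e:=\Aa(\frac\cdot\e)$, let $u_\e,\bar u\in\dot H^1(\R^d)$ solve
\[-\nabla\cdot\Aa_\e\nabla u_\e=\nabla\cdot f,\qquad-\nabla\cdot\bar\Aa\nabla\bar u=\nabla\cdot f.\]
Here $\bar\Aa e_i:=\E[\Aa\psi_i]$ with $\psi_i:=\nabla\phi_i+e_i$, and the corrector $\phi_i$ solves $\nabla\cdot\Aa\psi_i=0$ with a stationary, centered, square-integrable gradient.

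The fluctuations of $\nabla u_\e$ and $\Aa_\e\nabla u_\e$ are deterministic projections of those of the homogenization commutator $(\Aa_\e-\bar\Aa)\nabla u_\e$. The latter are in turn described by the standard commutator $\Xi_i:=(\Aa-\bar\Aa)\psi_i$, up to the error
\begin{equation}\label{defE}
E^\e(f,g):=\int g\cdot\Big((\Aa_\e-\bar\Aa)\nabla u_\e-\E\big[(\Aa_\e-\bar\Aa)\nabla u_\e\big]\Big)-\int g\cdot\Xi_i(\tfrac\cdot\e)\nabla_i\bar u.
\end{equation}
For Gaussian coefficients with correlations of order $|x|^{-\beta}$, Duerinckx, Gloria, and Otto proved in~\cite[Theorem~1]{DGO2} that
\begin{equation}\label{old}
\pi_*(\tfrac1\e)^\frac12|E^\e(f,g)|\le\mathcal C^\e\,\e\mu_*(\tfrac1\e),\qquad\sup_\e\E\Big[\exp\big(\tfrac1C(\mathcal C^\e)^{\gamma}\big)\Big]\le2,
\end{equation}
for some $\gamma>0$. Here $\pi_*(\frac1\e)^{-1/2}$ is the size of the fluctuations and $\mu_*$ is the growth of the corrector, cf.~\eqref{pimu}. Two questions are left open in~\cite[Remark~2.1]{DGO2}: the rate is believed to be optimal, and the exponent $\gamma$ given by the proof is not expected to be. We answer both.
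\begin{enumerate}[(I)]
\item The $q$-th moment of $E^\e$ is bounded by a term in $\sqrt q$ plus a term in $q$, and both are attained. For instance, if $\beta>d>2$, the sharp bound is
\[\E\big[|E^\e(f,g)|^q\big]^\frac1q\lesssim\sqrt q\,\e^{\frac d2+1}+q\,\e^d,\qquad2\le q\le\e^{-d}.\]
For $\beta>d$, the best exponent in~\eqref{old} is $\gamma=\frac{2d}{d+2}$, whereas the proof in~\cite{DGO2} gives $\gamma<\frac25$.
\item The rate in~\eqref{old} is optimal unless $\beta=2<d$. In that case the optimal rate is $\e$ instead of $\e|\!\log\e|^{1/2}$, so the error does not inherit the logarithmic factor in the corrector estimate.
\end{enumerate}

\medskip
We end this introduction with related work. The pathwise structure was established in~\cite{DGO1} for random conductances and in~\cite{DGO2} in the present setting. It was extended to higher orders for integrable correlations in~\cite{DO}, and to log-normal coefficients in~\cite{CGQ}. The scaling limit of $\Xi$ is identified in~\cite{DFG}. To our knowledge, none of these works gives the optimal growth of the moments of $E^\e$ or a matching lower bound. For the corrector itself, Gaussian or nearly Gaussian bounds are proved in~\cite{AKM,GO} under a finite range of dependence and in~\cite{FO} for small $\beta$. Armstrong and Kuusi~\cite{AK} obtain corrector estimates that are sharp in both scaling and integrability for a class of Gaussian fields. These results concern the fluctuation scale, while $E^\e$ is of smaller order.

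\section{Main results and structure of the proof}

\subsection{Notation and statement of the main results}
Set $\la x:=1+|x|$. Let $G$ be a measurable, stationary, centered Gaussian field with values in $\R^\kappa$, whose covariance $c(x):=\E[G(x)\otimes G(0)]$ satisfies
\begin{equation}\label{cov}
|c(x)|\le C_0\la x^{-\beta}.
\end{equation}
Measurability implies that $c$ is continuous. Reducing $\kappa$ if needed, we assume that $c(0)$ is invertible. We call $\Aa$ \emph{Gaussian with parameter $\beta>0$} if $\Aa=h(G)$ with $h\in C^1_b(\R^\kappa)^{d\times d}$ and if~\eqref{ell} holds almost surely. This is the setting of~\cite{DGO2}, except that no lower bound on $|c|$ is required. For $d\ge2$, set
\begin{equation}\label{pimu}
\pi_*(r):=\begin{cases}\la r^\beta&\beta<d,\\ \frac{\la r^d}{\log(2+r)}&\beta=d,\\ \la r^d&\beta>d,\end{cases}
\qquad
\mu_*(r):=\begin{cases}1&\beta>2,\ d>2,\\ \log^\frac12(2+r)&\beta>2=d\ \text{ or }\ \beta=2<d,\\ \log(2+r)&\beta=2=d,\\ \la r^{1-\frac\beta2}&\beta<2,\end{cases}
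\end{equation}
and define
\[\nu_*:=1\quad\text{if }\beta=2<d,\qquad\qquad\nu_*:=\mu_*\quad\text{otherwise}.\]
We write $\|\cdot\|_q$ for the norm of $\Ld^q(\Omega)$ and set $\widehat E^\e:=\pi_*(\frac1\e)^{1/2}E^\e$. The constants $C$, and those implicit in $\lesssim$, $\simeq$, $\ll$, may depend on $d,\lambda,\beta,c,\|\nabla h\|_{\Ld^\infty}$, the size of the system, the test functions $f,g$, and fixed exponents. They never depend on $\e$ or $q$.

\begin{theor}[Sharp pathwise estimate]\label{th:up}
Let $d\ge2$ and let $\Aa$ be Gaussian with parameter $\beta>0$. For all $f,g\in C^\infty_c(\R^d)^d$, $0<\e\le1$, and $2\le q\le\pi_*(\frac1\e)$,
\begin{equation}\label{main}
\|\widehat E^\e(f,g)\|_q\,\lesssim\,\sqrt q\,\e\nu_*(\tfrac1\e)+q\,\pi_*(\tfrac1\e)^{-\frac12}.
\end{equation}
If $\beta\ge\frac d2$, this holds for all $q\ge2$.
\end{theor}

\begin{theor}[Optimality]\label{th:low}
For all $d\ge2$ and $\beta>0$, there are a scalar equation with a diagonal coefficient field $\Aa$, Gaussian with $|c(x)|\simeq\la x^{-\beta}$, and $f,g\in C^\infty_c(\R^d)^d$, such that for all $0<\e\ll1$ and $2\le q\le\pi_*(\frac1\e)$,
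\[\|\widehat E^\e(f,g)\|_q\,\simeq\,\sqrt q\,\e\nu_*(\tfrac1\e)+q\,\pi_*(\tfrac1\e)^{-\frac12}.\]
\end{theor}

\begin{rem}\mbox{}
\begin{enumerate}[\quad$\bullet$]
\item For $d=1$ we have $u_\e'=\psi(\frac\cdot\e)\bar u'$, hence $E^\e=0$.
\item The range $q\le\pi_*(\frac1\e)$ covers the deviations of $E^\e$ up to order one. We do not determine the sharp behavior beyond it; an upper bound is given in~\eqref{crude}.
\item The proof of Theorem~\ref{th:up} only uses $|g(x)|+\la x|\nabla g(x)|\lesssim\la x^{-d}$. It thus applies with $g$ replaced by $\nabla\bar v$, where $-\nabla\cdot\bar\Aa^*\nabla\bar v=\nabla\cdot g$. Since $\int g\cdot\nabla(u_\e-\bar u)=\int\nabla\bar v\cdot(\Aa_\e-\bar\Aa)\nabla u_\e$, the bound~\eqref{main} carries over to the pathwise expansions of the field and the flux in~\cite[Corollary~1]{DGO2}.
\item Unlike~\cite{DGO2}, we do not track weighted Lebesgue norms of $f,g$, and our proofs are specific to Gaussian ensembles.
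\end{enumerate}
\end{rem}

In the form~\eqref{old}, these results read as follows.

\begin{cor}[Optimal stochastic integrability]\label{cor}
Let $d\ge2$, let $\Aa$ be Gaussian with parameter $\beta\ne d$, and set
\[\gamma_*:=\max\Big\{1,\frac{2(\beta\wedge d)}{(\beta\wedge d)+2}\Big\},\qquad
\mathcal C^\e:=\frac{\pi_*(\frac1\e)^\frac12}{\e\nu_*(\frac1\e)}\times\begin{cases}|E^\e(f,g)|&\beta>d,\\|E^\e(f,g)|\wedge1&\beta<d.\end{cases}\]
Then $\sup_{0<\e\le1}\E[\exp(\frac1C(\mathcal C^\e)^{\gamma_*})]\le2$. In the example of Theorem~\ref{th:low}, this fails for every exponent $\gamma>\gamma_*$ and every $C$.
\end{cor}

\subsection{Structure of the proof}
We work in microscopic variables, and set
\[R:=\tfrac1\e,\qquad L:=\log R,\qquad\delta:=\pi_*(R)^{-\frac12},\qquad w(x):=1+\e|x|,\qquad\theta:=\tfrac18(\beta\wedge1).\]
We write $X=\Oc(A)$ if $\|X\|_q\lesssim q^CA$ for all $q\ge1$. Such bounds can be multiplied and summed. For $x\in\Z^d$ let $Q_x:=x+[0,1)^d$, and let $[X]_p$ be the function equal to $\|X\|_{\Ld^p(Q_x)}$ on $Q_x$. Let $T$ be the solution operator on $\Ld^2(\R^d)^d$, that is, $TX:=\nabla z$ with $-\nabla\cdot\Aa\nabla z=\nabla\cdot X$. A star marks objects associated with the transpose $\Aa^*$; in particular $T^*$ is the adjoint of $T$.

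The input from homogenization theory is the following result of Gloria, Neukamm, and Otto, as recorded in~\cite[Section~2.2]{DGO2}. It only uses the upper bound~\eqref{cov}.

\begin{lem}[\cite{GNO1,GNO2}]\label{lem:GNO}
There are skew-symmetric fields $\sigma_i$, with stationary centered gradients, such that $\nabla\cdot\sigma_i=\Aa\psi_i-\bar\Aa e_i$ and $-\triangle\sigma_i=\nabla\times(\Aa\psi_i)$. Set $\Phi:=(\phi,\sigma)$, with $\fint_{B_1}\Phi=0$. There is a stationary $\frac18$-Lipschitz field $r_*\ge1$ with $\E[\exp(\frac1C\pi_*(r_*))]\le2$ such that, almost surely:
\begin{enumerate}[(a)]
\item If $u$ is $\Aa$-harmonic in $B_{r'}(x)$ and $r_*(x)\le r\le r'$, then $\fint_{B_r(x)}|\nabla u|^2\lesssim\fint_{B_{r'}(x)}|\nabla u|^2$. Moreover $\int_{B_r(x)}|\nabla\Phi|^2\lesssim(r+r_*(x))^d$ for all $r\ge1$.
\item Let $B_*(x):=B_{r_*(x)}(x)$ and $w_*:=w+\e r_*(0)$. For $2\le p<\infty$ and $0\le\gamma<d(p-1)$,
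\[\int w_*^\gamma\Big(\fint_{B_*(\cdot)}|TX|^2\Big)^\frac p2\lesssim\int w_*^\gamma\Big(\fint_{B_*(\cdot)}|X|^2\Big)^\frac p2.\]
In addition, $\int\fint_{B_*(\cdot)}|X|\simeq\int|X|$.
\item $[\Phi]_2(x)=\Oc(\mu_*(|x|))$, and $r^{-2}\fint_{B_r}|\Phi|^2\to0$ as $r\uparrow\infty$.
\end{enumerate}
\end{lem}

The same holds for $\Aa^*$. Except when~(b) is applied, $r_*$ henceforth denotes the larger of the two minimal radii.

\medskip
We next recall some Gaussian analysis. We realize $G$ as the identity on $\Omega=\Ld^2(\R^d,e^{-|x|}dx)^\kappa$. Its Cameron--Martin space $\Hc$ has reproducing kernel $c$. Each $k\in\Hc$ is of the form $k=\E[\xi_kG]$, with $\xi_k$ a centered Gaussian variable of variance $\|k\|_\Hc^2$. An orthonormal basis $(k_n)_n$ satisfies $\sum_nk_n(x)\otimes k_n(y)=c(x-y)$, so that
\begin{equation}\label{cnorm}
\|\zeta\|_c^2:=\iint\zeta(x)\cdot c(x-y)\zeta(y)\,dxdy=\sum_n\Big(\int\zeta\cdot k_n\Big)^2=\sup_{\|k\|_\Hc\le1}\Big(\int\zeta\cdot k\Big)^2.
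\end{equation}
We denote by $DX\in\Hc$ the Malliavin gradient, by $D_kX=\langle DX,k\rangle_\Hc$ the derivative along $k$, and by $P_t$ the Ornstein--Uhlenbeck semigroup.

\begin{lem}[\cite{Bor,Bog,NP}]\label{lem:Gauss}
Let $q\ge2$.
\begin{enumerate}[(a)]
\item Let $\Pm[\Ac]\ge\frac34$ and $t\ge1$. Assume that $|X(\tilde G)-X(G)|\le A$ whenever $G\in\Ac$, $\tilde G\in\Bc$, and $\|\tilde G-G\|_\Hc\le t$. Then, if $m$ is a median of $X$,
\[\Pm\big[\Bc\cap\{|X-m|>A\}\big]\le2e^{-\frac12(t-1)^2}.\]
\item The law of $G+k$ has density $\exp(\xi_k-\frac12\|k\|_\Hc^2)$. Hence $|\E[X(G+k)]|\le e\|X\|_q$ if $\|k\|_\Hc^2\le q$.
\item For Malliavin differentiable $X,Y$,
\begin{gather*}
\E[D_kX]=\E[\xi_kX],\qquad\|X-\E X\|_q\lesssim\sqrt q\,\big\|\|DX\|_\Hc\big\|_q,\\
\operatorname{Cov}[X,Y]=\E[D_{\mathsf k}Y]\quad\text{with}\quad\mathsf k:=\int_0^\infty e^{-t}P_tDX\,dt.
\end{gather*}
For any $X\in\Ld^2(\Omega)$, we also have $|D_kP_tX|\le t^{-1/2}\|k\|_\Hc(P_tX^2)^{1/2}$.
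\end{enumerate}
\end{lem}

Item~(a) is the Gaussian isoperimetric inequality applied to the two sets $\Ac\cap\{\pm(X-m)\le0\}$, which have probability at least $\frac14$. Its use for non-Lipschitz functionals is classical, see e.g.~\cite{FrO}.

\medskip
Spatial decay is measured with the norms
\[\Norm X_{p,\alpha}:=\Big(\e^d\int w^{\alpha p-d}|X|^p\Big)^\frac1p.\]
In H\"older's inequality for these norms, the indices $\alpha$ add up. Moreover,
\[\e^d\int|XY|\le\Norm X_{p,\alpha}\Norm Y_{p',d-\alpha},\qquad\Norm X_{p,\alpha}\lesssim\Norm X_{p_1,\alpha_1}\quad\text{if }p\le p_1,\ \alpha<\alpha_1.\]
We call \emph{profile} a deterministic vector field $v$ with $|v|\lesssim w^{-d}$ and $|\nabla v|\lesssim\e w^{-d-1}$, and we set
\[\Psi[v]:=v+T((\Aa-\bar\Aa)v),\qquad V[v]:=\Psi[v]-v_i\psi_i.\]

\begin{lem}[Weighted bounds]\label{lem:w}
The following hold, as do their analogues for $\Aa^*$.
\begin{enumerate}[(i)]
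\item For $2\le p<\infty$ and $\frac dp\le\alpha<d$, we have $\Norm{r_*^{-d/2}[TX]_2}_{p,\alpha}\lesssim(1+\e r_*(0))^d\Norm{[X]_2}_{p,\alpha}$.
\item For $0<\alpha<d$, the operator $T$ extends boundedly for the norm $\Norm\cdot_{2,\alpha}$. If $r_*(0)\le R$ and $|p-2|\ll_\alpha1$, then $\Norm{TX}_{p,\alpha}\lesssim\Norm X_{p,\alpha}$.
\item For any profile $v$ and any choice of the additive constant in $\Phi$,
\begin{equation}\label{V}
V[v]=\phi_i\nabla v_i+T\big((\Aa\phi_i-\sigma_i)\nabla v_i\big).
\end{equation}
For $p<\infty$, we have $\Norm{[\psi]_2}_{p,-\theta}=\Oc(1)$ and $\Norm{[V[v]]_2}_{p,d-\theta}=\Oc(\e\mu_*(R))$.
\item For $k\in\Hc$, we have $\Norm{[k]_\infty}_{2,3\theta}\lesssim\delta\|k\|_\Hc$. If $\beta=2<d$, then with $d':=\frac d{d-1}$,
\begin{equation}\label{HLS}
\Norm{[k]_\infty}_{d,1}\lesssim\e\|k\|_\Hc,\qquad\e^d\|\zeta\|_c\lesssim\e\Norm{[\zeta]_1}_{d',d-1}.
\end{equation}
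\end{enumerate}
\end{lem}

We fix $s\ge12d$ so large that~(ii) holds for $\alpha=\theta$ and $p=p_0$, where $\frac1{p_0}:=\frac12+\frac1s$. If $|\bb|\lesssim|k|\wedge1$ and $\tau:=\delta\|k\|_\Hc$, then~(iv) gives $\Norm{[\bb]_\infty}_{p_0',2\theta}\lesssim\tau^{2/p_0'}$, since $2<p_0'\le3$. By H\"older's inequality,
\begin{equation}\label{mult}
\Norm{\bb U}_{p_0,\alpha+2\theta}\lesssim\tau\Norm{[U]_2}_{s,\alpha},\qquad\Norm{\bb U}_{2,\alpha+2\theta}\lesssim\tau^{2/p_0'}\Norm{[U]_2}_{s,\alpha}.
\end{equation}

From now until Section~\ref{sec:low}, we write $g$ for $g(\e\cdot)$ and set $v:=(\nabla\bar u)(\e\cdot)$. Then $g$, $v$, and $v_ig$ are profiles, and $(\nabla u_\e)(\e\cdot)=\Psi[v]$. As $\Xi$ is centered,
\[E^\e=\Ec-\E[\Ec],\qquad\Ec:=\e^d\int g\cdot(\Aa-\bar\Aa)V[v].\]
Let $\Omega_0$ be a Borel set of full measure on which the above almost sure statements hold and the norms in~\eqref{good} below are finite. For $\Lambda\ge1$, let $\Ac_\Lambda$ be the set of $G\in\Omega_0$ such that $r_*(0)\le R$ and
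\begin{equation}\label{good}
\Norm{[(\psi,\psi^*)]_2}_{s,-\theta}\le\Lambda,\qquad\Norm{[(V[v],V^*[g],(V^*[v_ig])_i)]_2}_{s,d-\theta}\le\Lambda\,\e\mu_*(R).
\end{equation}
We assume $\e\ll1$ and fix $\Lambda\simeq1$ such that $\Ac:=\Ac_\Lambda$ has probability at least $\frac34$.

Let $\Pc$ be the following list of pairs $(U^*,U)$ of vector fields,
\[(g_j\psi_j^*,V[v]),\qquad(V^*[g],\Psi[v]),\qquad(-V^*[v_ig],\psi_i)\quad\text{for }1\le i\le d.\]
For an operator $S$, with $[S,v_i]:=Sv_i-v_iS$, define
\begin{align}
F&:=\Psi^*[g]\otimes\Psi[v]-\Psi^*[v_ig]\otimes\psi_i=\sum_{\Pc}U^*\otimes U,\label{F}\\
\Qc_S(\bb_1,\bb_2)&:=\int\Psi^*[g]\cdot\bb_1S(\bb_2\Psi[v])-\int\Psi^*[v_ig]\cdot\bb_1S(\bb_2\psi_i)\nonumber\\
&\phantom{:}=\int g_j\psi_j^*\cdot\bb_1[S,v_i](\bb_2\psi_i)+\sum_{\Pc}\int U^*\cdot\bb_1S(\bb_2U).\label{Q}
\end{align}
The field $F$ is the functional derivative computed in~\cite[Lemma~2.4]{DGO2}. The next lemma completes that computation with an exact remainder. A tilde marks objects associated with $\tilde G$.

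\begin{lem}[Representation formulas]\label{lem:rep}
Let $G,\tilde G\in\Omega_0$ with $\tilde G-G\in\Hc$, and set $\bb:=\tilde\Aa-\Aa$. If $U$ is $\psi_i$, or is $\Psi[\cdot]$ applied to a profile, then
\begin{equation}\label{res}
\tilde U-U=\tilde T(\bb U)=T(\bb\tilde U).
\end{equation}
Moreover,
\begin{equation}\label{Taylor}
\tilde\Ec-\Ec=\e^d\int F:\bb+\e^d\Qc_{\tilde T}(\bb,\bb).
\end{equation}
\end{lem}

Let us explain how this is used. The proof of~\eqref{old} estimates high moments of $F$, and loses integrability through powers of $r_*$. With Lemma~\ref{lem:Gauss}(a), we only need $F$ at a typical configuration $G$. The atypical configuration $\tilde G$ enters~\eqref{Taylor} only through $\tilde T$, for which energy and Meyers estimates suffice. The leading part of the remainder involves the commutator $[\tilde T,v_i]$, which gains a derivative. This gain compensates for the unboundedness of $\psi$ and $\psi^*$, and yields an exactly quadratic bound.

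\begin{prop}[Main estimate]\label{prop:main}
Let $G\in\Ac$ and $\tilde G\in\Omega_0$, with $\tilde r_*(0)\le R$ and $\tau:=\delta\|\tilde G-G\|_\Hc<\infty$. Then
\[|\tilde\Ec-\Ec|\lesssim\e\mu_*(R)\,\tau+\tau^2.\]
\end{prop}

This gives~\eqref{main} with $\mu_*$ in place of $\nu_*$. For $\beta=2<d$ it remains to treat $q\le L$. There the bound $\e\sqrt L$ on $|F|$ is too large, and we must use the oscillations of $F$ in the norm~\eqref{cnorm}.

\begin{prop}[Main estimate, critical case]\label{prop:crit}
If $\beta=2<d$, then $\big\|\|D\Ec\|_\Hc\big\|_q\lesssim\sqrt q\,\e^2$ for all $2\le q\le L$.
\end{prop}

The proof uses second derivatives and the covariance identity, tools that are applied to the standard commutator in~\cite{DO,DFG} for $h\in C^2_b$. Gaussian integration by parts allows us to work with $h\in C^1_b$. Finally, Theorem~\ref{th:low} follows from an expansion in small contrast, as is done formally for the corrector in~\cite[Appendix]{GNO2}. The expansion is made rigorous by applying Theorem~\ref{th:up} to complex values of the contrast.

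\section{Proof of the representation formulas and of the main estimates}

\subsection{Proof of Lemma~\ref{lem:w}: Weighted bounds}\mbox{}

\step1 Proof of~(i) and~(ii).

\noindent We apply Lemma~\ref{lem:GNO}(b) with $\gamma=\alpha p-d$. We have $w\le w_*\le(1+\e r_*(0))w$, and $w_*\simeq w_*(x)$ on $B_*(x)$ because $r_*$ is $\frac18$-Lipschitz. By Jensen's inequality, the right-hand side in~(b) is $\lesssim\int w_*^\gamma[X]_2^p$. Since $r_*^{-d}[Z]_2^2\lesssim\int_{Q_x}\fint_{B_*(\cdot)}|Z|^2$ on $Q_x$, item~(i) follows.

For $p=2$, the same estimate reads $\Norm{TX}_{2,\alpha}\lesssim(1+\e r_*(0))^d\Norm X_{2,\alpha}$ for $\frac d2\le\alpha<d$. Duality extends it to $0<\alpha<d$. Next, let $\Pi$ be the orthogonal projection onto gradients. By~\eqref{ell}, the operator $\Pi(1-\lambda\Aa)\Pi$ has norm at most $\sqrt{1-\lambda^2}$ on $\Ld^2$, hence norm less than $1$ on $\Ld^p$ for $|p-2|\ll1$ by interpolation. Thus $T=-\lambda\sum_{n\ge0}(\Pi(1-\lambda\Aa)\Pi)^n\Pi$ is bounded on $\Ld^p$, which is Meyers' estimate. Stein--Weiss interpolation between this bound and the weighted $\Ld^2$ bounds gives~(ii).

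\step2 Proof of~(iii).

\noindent As $(\Aa-\bar\Aa)e_i=\nabla\cdot\sigma_i-\Aa\nabla\phi_i$, we have
\[(\Aa-\bar\Aa)v=\nabla\cdot(v_i\sigma_i)-\Aa\nabla(v_i\phi_i)+(\Aa\phi_i-\sigma_i)\nabla v_i.\]
Lemma~\ref{lem:GNO} and $\mu_*(|x|)\lesssim\mu_*(R)w(x)$ give
\begin{equation}\label{Phiv}
[\nabla\Phi]_2=\Oc(1),\qquad[\Phi\nabla v]_2=\Oc(\e\mu_*(R)w^{-d}),
\end{equation}
so the three terms are in $\Ld^2$. The first is divergence-free, and $T$ maps the second to $\nabla(v_i\phi_i)$. This proves~\eqref{V}. The norm bounds follow from~\eqref{Phiv}, Minkowski's inequality, item~(i), and
\[\Norm{[TX]_2}_{p,d-\theta}\le\Norm{r_*^{d/2}}_{2p,-\theta/2}\Norm{r_*^{-d/2}[TX]_2}_{2p,d-\theta/2}.\]

\step3 Proof of~(iv).

\noindent If $\zeta$ is supported in $B_r$ with $r\ge1$, then~\eqref{cov} and Young's inequality give $\|\zeta\|_c^2\lesssim r^d\pi_*(r)^{-1}\int[\zeta]_1^2$. By~\eqref{cnorm} and duality, $\fint_{B_r}[k]_\infty^2\lesssim\pi_*(r)^{-1}\|k\|_\Hc^2$. We sum over $r=2^nR$ with weights $2^{6\theta n}$ and use $\pi_*(2^nR)\gtrsim2^{8\theta n}\pi_*(R)$. For $\beta=2<d$, the Hardy--Littlewood--Sobolev inequality gives $\|\zeta\|_c\lesssim\|[\zeta]_1\|_{\Ld^{d'}}$, and by duality $\|[k]_\infty\|_{\Ld^d}\lesssim\|k\|_\Hc$. This is~\eqref{HLS}.\qed

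\subsection{Proof of Lemma~\ref{lem:rep}: Representation formulas}
In both cases $\tilde U-U$ is a gradient and $-\nabla\cdot\tilde\Aa(\tilde U-U)=\nabla\cdot\bb U$. For $U=\Psi[\cdot]$ it lies in $\Ld^2$, and thus equals $\tilde T(\bb U)$.

For $U=\psi_i$, we have $\Norm{\bb\psi_i}_{2,\theta}<\infty$ by~\eqref{mult}. The quadratic averages of $\bb\psi_i$ and $\tilde T(\bb\psi_i)$ on $B_r$ therefore vanish as $r\uparrow\infty$. So does that of $\tilde\psi_i-\psi_i$, by Caccioppoli's inequality and the sublinearity of $\phi$ and $\tilde\phi$. Since $\tilde\psi_i-\psi_i-\tilde T(\bb\psi_i)$ is the gradient of an $\tilde\Aa$-harmonic function, it vanishes by Lemma~\ref{lem:GNO}(a). Exchanging $G$ and $\tilde G$ gives the second identity in~\eqref{res}. The same argument for the Laplacian yields
\begin{equation}\label{sigma}
\nabla\tilde\sigma_i-\nabla\sigma_i=\nabla(-\triangle)^{-1}\nabla\times(\tilde\Aa\tilde\psi_i-\Aa\psi_i).
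\end{equation}

For any profile $g'$, identity~\eqref{res} gives
\[\int g'\cdot\big((\tilde\Aa-\bar\Aa)\tilde U-(\Aa-\bar\Aa)U\big)=\int g'\cdot\big(\bb\tilde U+(\Aa-\bar\Aa)T(\bb\tilde U)\big)=\int\Psi^*[g']\cdot\bb\big(U+\tilde T(\bb U)\big).\]
Taking $(g',U)=(g,\Psi[v])$ and $(v_ig,\psi_i)$ and subtracting, we obtain~\eqref{Taylor}.\qed

\subsection{Proof of Proposition~\ref{prop:main}: Main estimate}\mbox{}

\step1 Terms involving $\Pc$.

\noindent As $G\in\Ac$ and $\e\mu_*(R)\lesssim1$, each pair in $\Pc$ satisfies $\Norm{[U^*]_2}_{s,d-\theta}\Norm{[U]_2}_{s,-\theta}\lesssim\e\mu_*(R)$. In particular,
\begin{equation}\label{Fnorm}
\Norm{[F]_1}_{s/2,d-2\theta}\lesssim\e\mu_*(R)\qquad\text{on }\Ac.
\end{equation}
Since $|\bb|\lesssim|\tilde G-G|\wedge1$, Lemma~\ref{lem:w}(iv) yields
\[\e^d\int|F||\bb|\le\Norm{[F]_1}_{2,d-3\theta}\Norm{[\bb]_\infty}_{2,3\theta}\lesssim\e\mu_*(R)\tau.\]
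By Lemma~\ref{lem:w}(ii) for $\tilde T$ and by~\eqref{mult},
\[\e^d\Big|\int U^*\cdot\bb\tilde T(\bb U)\Big|\lesssim\Norm{\bb^*U^*}_{2,d-\theta}\Norm{\bb U}_{2,\theta}\lesssim\e\mu_*(R)\tau^{4/p_0'}\lesssim\e\mu_*(R)\tau+\tau^2.\]

\step2 The commutator term in~\eqref{Q}.

\noindent Fix $i$ and set $X:=\bb^*g_j\psi_j^*$ and $Y:=\bb\psi_i$. Define $y,y^*$ with zero average on $B_R$ by $\nabla y=\tilde TY$ and $\nabla y^*=\tilde T^*X$. The fluxes $J:=\tilde\Aa\nabla y+Y$ and $J^*:=\tilde\Aa^*\nabla y^*+X$ are divergence-free. By~\eqref{mult} and Lemma~\ref{lem:w}(ii),
\[\Norm{(\nabla y,\nabla y^*,J,J^*)}_{p_0,\theta}\lesssim\tau.\]
As $\frac1{p_0}-\frac1{p_0'}\le\frac1d$, the Poincar\'e--Sobolev inequality on dyadic balls gives
\[\Big(\fint_{B_{2^nR}}|(y,y^*)|^{p_0'}\Big)^{1/p_0'}\lesssim\sum_{m=0}^n2^{m(1-\theta)}R\tau,\qquad\text{hence}\qquad\e\Norm{(y,y^*)}_{p_0',-1}\lesssim\tau.\]
Now
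\begin{align*}
\int X\cdot[\tilde T,v_i]Y&=\int v_i\,(\nabla y^*\cdot Y-X\cdot\nabla y)=\int v_i\,(\nabla y^*\cdot J-J^*\cdot\nabla y)\\
&=\int\nabla v_i\cdot(yJ^*-y^*J).
\end{align*}
Since $|\nabla v|\lesssim\e w^{-d-1}$, the last integral is $\lesssim\e^{1-d}\Norm{(y,y^*)}_{p_0',-1}\Norm{(J,J^*)}_{p_0,0}\lesssim\e^{-d}\tau^2$. The same bound justifies the integration by parts, because smooth truncations of $v$ on scales $\ge R$ are uniformly profiles. Inserting both steps in~\eqref{Taylor} concludes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:crit}: Critical case}
Here $\beta=2<d$, so that $\delta\simeq\e$ and $\theta=\frac18$. The letters $x,y,z$ denote points of $\Z^d$. Set $\eta:=\e^{3/8}$, let $h_0$ be a mollification of $h$ on scale $\eta$, and let $h_1:=h-h_0$. Then
\[|\nabla h_0|+|\nabla h_1|\lesssim1,\qquad|\nabla^2h_0|\lesssim\eta^{-1},\qquad|h_1|\lesssim\eta.\]
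Define
\[N_l:=\e^d\|F:\nabla h_l(G)\|_c\quad(l=0,1),\qquad M:=\e\Norm{[F]_1}_{d',d-1}.\]
By Lemma~\ref{lem:w}(iii)--(iv), we have $N_0+N_1\lesssim M=\Oc(\e^2\sqrt L)$. We shall repeatedly use the Hardy--Littlewood--Sobolev inequality in the form
\begin{equation}\label{sum}
\e^{2d}\sum_{x,y}\big(w(x)w(y)\big)^{-d+\frac34}\la{x-y}^{-\gamma}\lesssim\e^\gamma,\qquad2\le\gamma<3.
\end{equation}

\step1 Off-diagonal bounds and derivatives.

\noindent For an operator $S$, let $S_{xz}:=\mathbf1_{Q_x}S\mathbf1_{Q_z}$, and let $|S_{xz}|$ be its operator norm on $\Ld^2$. We first recall the annealed Green's function bound (cf.~\cite{MO,BG})
\begin{equation}\label{Green}
|T_{xz}|=\Oc(\la{x-z}^{-d}).
\end{equation}
Indeed, let $r:=\frac14|x-z|\gg1$. Lemma~\ref{lem:GNO}(a) for $\Aa$ at $x$, and then for $\Aa^*$ at $z$, gives
\[|T_{xz}|\lesssim\big(\tfrac{r_*(x)}r\big)^\frac d2|\mathbf1_{B_r(x)}T\mathbf1_{Q_z}|=\big(\tfrac{r_*(x)}r\big)^\frac d2|\mathbf1_{Q_z}T^*\mathbf1_{B_r(x)}|\lesssim\big(\tfrac{r_*(x)r_*(z)}{r^2}\big)^\frac d2.\]
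As $\sum_z\la{x-z}^{-d}w(z)^{-d}\lesssim Lw(x)^{-d+1/4}$, we deduce from~\eqref{V}, \eqref{Phiv}, and~\eqref{F} that
\begin{equation}\label{point}
[V]_2+[F]_1=\Oc(\e L^2w^{-d+\frac14}),
\end{equation}
where $V$ is any of the fields $V[v],V^*[g],V^*[v_ig]$.

For $k\in\Hc$, set $\Aa_k:=\nabla h(G)k$. We apply Lemma~\ref{lem:rep} with $\tilde G=G+tk$ and let $t\to0$. By Lemma~\ref{lem:Gauss}(b), $G+tk$ belongs to $\Omega_0$ almost surely, and all moment bounds persist for $|t|\le1$. As $[k]_\infty\in\Ld^d$, the bound~\eqref{Green} allows dominated convergence, in every $\Ld^q(\Omega)$ and locally in space. With $U$ as in~\eqref{res}, this gives
\begin{equation}\label{der}
D_kT=T\Aa_kT,\qquad D_kU=T(\Aa_kU),\qquad D_k\Ec=\e^d\int F:\Aa_k,
\end{equation}
and likewise for the starred objects and for~\eqref{sigma}. All gradients used below have finite moments, so these directional derivatives are Malliavin derivatives, cf.~\cite[Chapter~5]{Bog}. In particular $\|D\Ec\|_\Hc\le N_0+N_1$, and
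\begin{equation}\label{DF}
\int D_kF:\bb=\Qc_T(\bb,\Aa_k)+\Qc_T(\Aa_k,\bb).
\end{equation}

By~\eqref{Q}, the form $\Qc_T(\bb_1,\bb_2)$ is a finite sum of terms $\int U^*\cdot\bb_1S(\bb_2U)$, with $S=T$ or $S=[T,v_i]$. Let $\omega(x,z)$ be the corresponding sum of the products $[U^*]_2(x)\,|S_{xz}|\,[U]_2(z)$. The oscillation of $v$ on $Q_x\cup Q_z$ is $\lesssim(\e\la{x-z})\wedge1\le(\e\la{x-z})^{3/4}$. Together with~\eqref{Green} and~\eqref{point}, this yields
\begin{equation}\label{omega}
\omega(x,z)=\Oc\big(\e^\frac34w(x)^{-d+\frac14}\la{x-z}^{-d+\frac34}\big).
\end{equation}
By~\eqref{DF}, $[D_kF]_1(x)\lesssim\sum_z(\omega(x,z)+\omega(z,x))[k]_\infty(z)$. We apply H\"older's inequality with $\|[k]_\infty\|_{\Ld^d}\lesssim\|k\|_\Hc$ and $\la\cdot^{-d+3/4}\in\Ld^{d'}$. In the term $\omega(z,x)$, we have $w(z)\simeq w(x)$ if $|z-x|\le\frac12Rw(x)$, and otherwise we use $\|w^{-d+1/4}\|_{\Ld^{d'}}\lesssim R^{d-1}$. We obtain
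\begin{equation}\label{DFb}
[D_kF]_1=\Oc\big(\e^\frac34w^{-d+\frac34}\|k\|_\Hc\big).
\end{equation}

\step2 The rough part:
\begin{equation}\label{N1}
\|N_1\|_2\lesssim\e^{2+\frac1{20}}.
\end{equation}
Fix $n$ so large that $c$ is uniformly invertible on $[-\frac1n,\frac1n]^d$. Let $\Kc_x$ be the finite set of functions $c(\cdot-x')e_l$ with $x'\in Q_x\cap\frac1n\Z^d$ and $1\le l\le\kappa$. Each $k\in\Kc_x$ satisfies $\|k\|_\Hc\lesssim1$ and $|k|\lesssim\la{\cdot-x}^{-2}$.

Let $\mathsf x\in Q_x$ and $\mathsf y\in Q_y$ with $|x-y|\gg1$. For every $l$, some combination $k$ of elements of $\Kc_x\cup\Kc_y$, with bounded coefficients, satisfies $k(\mathsf x)=e_l$ and $k(\mathsf y)=0$. Integrating by parts along $k$, we get for $H\in C^1_b$ and continuous $|H'|\le1$,
\begin{equation}\label{ibp}
\big|\E\big[\nabla H(G(\mathsf x))\,H'(G(\mathsf y))\,Z\big]\big|\lesssim\|H\|_{\Ld^\infty}\sum_{k\in\Kc_x\cup\Kc_y}\E\big[|D_kZ|+|\xi_kZ|\big].
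\end{equation}
The same holds with the factor $H'$ and the set $\Kc_y$ removed.

We expand $\E[N_1^2]$ as the double integral in~\eqref{cnorm}. For $|x-y|\lesssim1$ we use~\eqref{point}. For the other pairs of cubes we use~\eqref{ibp} at almost every $(\mathsf x,\mathsf y)$, with entries of $h_1$, $\nabla h_1$, and $F(\mathsf x)\otimes F(\mathsf y)$ in the roles of $H$, $H'$, and $Z$. By~\eqref{point}, \eqref{DFb}, and~\eqref{sum},
\[\E[N_1^2]\lesssim\e^{d+2}L^4+\eta\cdot\e^\frac34\cdot\e L^2\cdot\e^2\lesssim\e^{4+\frac1{10}}.\]

\step3 Expectation of the smooth part:
\begin{equation}\label{mean}
\e^d\big\|\E[F:\nabla h_0(G)]\big\|_c\lesssim\e^2.
\end{equation}
It is enough to prove, for any profile $v$, deterministic matrix field $\zeta$, and $H\in C^1_b$ with $|H|\le1$,
\begin{equation}\label{claim}
\Big|\E\int H(G)\,\psi_j^*\cdot\zeta V[v]\Big|\lesssim\|[\zeta]_\infty\|_{\Ld^d}\|[\nabla v]_\infty\|_{\Ld^{d'}}.
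\end{equation}
Indeed, write $F=g_j\psi_j^*\otimes V[v]+(v_iV^*[g]-V^*[v_ig])\otimes\psi_i+V^*[g]\otimes V[v]$, and test with $\|k\|_\Hc\le1$. Profiles satisfy $\|[\nabla v]_\infty\|_{\Ld^{d'}}\lesssim R^{d-2}$, so~\eqref{claim} and its analogue for $\Aa^*$ control the first two terms. The last one contributes at most $C\e^3L^4$ to~\eqref{mean}, by~\eqref{point}.

To prove~\eqref{claim}, we may assume by truncation that $\zeta$ and $v$ have compact support. Set
\[X:=H(G)\zeta^*\psi_j^*,\qquad\ell_y:=[\nabla v]_\infty(y),\qquad n_z:=[\zeta]_\infty(z)+\|[T^*X]_2(z)\|_2.\]
As $d>2$, H\"older's inequality in probability and Lemma~\ref{lem:w}(i) with $(p,\alpha)=(d,1)$ give
\begin{equation}\label{nz}
\Big(\sum_zn_z^d\Big)^\frac1d\lesssim\|[\zeta]_\infty\|_{\Ld^d}.
\end{equation}
We choose $\Phi$ with zero average on a large lattice cube that contains the support of $v$. By~\eqref{V},
\[\int X\cdot V[v]=\int\phi_i\,(X+\Aa^*T^*X)\cdot\nabla v_i-\int T^*X\cdot\sigma_i\nabla v_i=:\int\Phi\cdot Y.\]
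Let $\Phi_y$ and $Y_y$ be the averages of $\Phi$ and $Y$ on $Q_y$. By Poincar\'e's inequality on unit cubes, replacing $\int\Phi\cdot Y$ by $\sum_y\Phi_y\cdot Y_y$ changes the expectation by at most $C\sum_y\ell_yn_y$. In view of~\eqref{nz} and Young's inequality, it remains to show that
\begin{equation}\label{covy}
|\E[\Phi_y\cdot Y_y]|\lesssim\ell_y\sum_z\la{y-z}^{-d-\frac12}n_z.
\end{equation}

Integrating $\nabla\Phi$ along segments in the large cube, we write $\Phi_y=\int\Gamma_y\cdot\nabla\Phi$, with $\Gamma_y$ deterministic, compactly supported, and $|\Gamma_y|\lesssim\la{\cdot-y}^{1-d}$. In particular $\Phi_y$ is centered. Arguing componentwise, Lemma~\ref{lem:Gauss}(c) gives
\[\E[\Phi_yY_y]=\E[D_{\mathsf k}Y_y],\qquad\mathsf k:=\int_0^\infty e^{-t}P_tD\Phi_y\,dt.\]
For $\mathsf z\in Q_z$, the entries of $(D\Phi_y)(\mathsf z)$ are the derivatives $D_k\Phi_y$ along $k=c(\cdot-\mathsf z)e_l$. By~\eqref{der}, \eqref{sigma}, and~\eqref{Green} (also for the Laplacian), the supremum of $[D_k\nabla\Phi]_2(x)$ over these $k$ is $\Oc(\la{x-z}^{-7/4})$: each of the two convolutions with $\la\cdot^{-d}$ costs only a logarithm. Summing against $\Gamma_y$, we find $[D\Phi_y]_\infty(z)=\Oc(\la{y-z}^{-3/4})$. The positivity of $P_t$ and the last bound in Lemma~\ref{lem:Gauss}(c) then give
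\begin{equation}\label{kk}
[\mathsf k]_\infty(z)+[D_k\mathsf k]_\infty(z)=\Oc(\la{y-z}^{-\frac34})\qquad\text{for }k\in\Kc_z.
\end{equation}

Each entry of $Y_y$ has the form $\int X\cdot Z$ with $Z=\varphi_1+T(\Aa\varphi_1+\varphi_2)$, where $\varphi_1,\varphi_2$ are deterministic, supported in $Q_y$, and bounded by $C\ell_y$. Thus $[Z]_2(z)=\Oc(\ell_y\la{y-z}^{-d})$ and $D_kZ=T(\Aa_kZ)$, so that
\[D_{\mathsf k}Y_y=\int T^*X\cdot\Aa_{\mathsf k}Z+\int H(G)\,(D_{\mathsf k}\psi_j^*)\cdot\zeta Z+\int(\nabla H(G)\cdot\mathsf k)\,\psi_j^*\cdot\zeta Z.\]
The expectation of the first term is bounded as in~\eqref{covy}, by~\eqref{kk}. So is that of the second, since~\eqref{Green} and~\eqref{kk} give $[D_{\mathsf k}\psi^*]_2(z)=\Oc(\la{y-z}^{-1/2})$. In the third term we remove the derivative from $H$ by the one-point version of~\eqref{ibp} on each $Q_z$. For $k\in\Kc_z$ we have~\eqref{kk}, $[D_k\psi^*]_2(z)=\Oc(1)$, and
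\[[D_kZ]_2(z)=\Oc\Big(\ell_y\sum_{x}\la{z-x}^{-d-2}\la{x-y}^{-d}\Big)=\Oc(\ell_y\la{y-z}^{-d}).\]
This proves~\eqref{covy}, hence~\eqref{mean}.

\step4 Second moment of the smooth part:
\begin{equation}\label{N0}
\|N_0\|_2\lesssim\e^2.
\end{equation}
We apply the Gaussian Poincar\'e inequality to each term of the series in~\eqref{cnorm}. By~\eqref{mean} and~\eqref{DF}, with $\bb_m:=\nabla h_0(G)k_m$,
\[\E[N_0^2]\lesssim\e^4+\e^{2d}\,\E\sum_{m,n}\Big(\Big|\int F:\nabla^2h_0(G)(k_m,k_n)\Big|^2+|\Qc_T(\bb_m,\Aa_{k_n})|^2+|\Qc_T(\Aa_{k_n},\bb_m)|^2\Big).\]
Each of the two summations produces a factor $c$. By~\eqref{point} and~\eqref{sum} with $\gamma=\frac{29}{10}$, the first term contributes at most
\[C\eta^{-2}\e^{2d}\sum_{x,x'}\la{x-x'}^{-4}\,\E\big[[F]_1(x)[F]_1(x')\big]\lesssim\eta^{-2}\e^{2+\frac{29}{10}}L^4\lesssim\e^4.\]
The other two are finite sums of terms $\int Xk_m\cdot S(Yk_n)$, up to exchanging $m$ and $n$, with matrix fields $|X|\lesssim|U^*|$ and $|Y|\lesssim|U|$ in the notation preceding~\eqref{omega}. Let $C^Y_{zz'}$ be the operator with kernel $Y(\mathsf z)c(\mathsf z-\mathsf z')Y(\mathsf z')^*$ on $Q_z\times Q_{z'}$. Its Hilbert--Schmidt norm is $\lesssim[Y]_2(z)[Y]_2(z')\la{z-z'}^{-2}$. Therefore
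\begin{align*}
\sum_{m,n}\Big|\int Xk_m\cdot S(Yk_n)\Big|^2&\le\sum_{x,x',z,z'}\big|\operatorname{tr}\big(C^X_{x'x}S_{xz}C^Y_{zz'}(S_{x'z'})^*\big)\big|\\
&\lesssim\sum_{x,x',z,z'}\omega(x,z)\,\omega(x',z')\la{x-x'}^{-2}\la{z-z'}^{-2}.
\end{align*}
We insert~\eqref{omega} and use $\la\cdot^{-d+3/4}*\la\cdot^{-2}*\la\cdot^{-d+3/4}\lesssim\la\cdot^{-1/2}$. By~\eqref{sum} with $\gamma=\frac52$, these terms contribute at most $C\e^{3/2}\e^{5/2}=C\e^4$. This proves~\eqref{N0}.

\step5 Higher moments: for $2\le q\le2L$,
\begin{equation}\label{high}
\|N_0\|_q\lesssim\e^2\sqrt q,\qquad\|M\|_q\lesssim\e^2\sqrt L.
\end{equation}
Let $\Bc:=\Ac_\Lambda$ with $\Lambda=\e^{-1/8}$. By Lemmas~\ref{lem:GNO} and~\ref{lem:w}(iii), $\Pm[\Bc^c]\lesssim\exp(-R^{1/C})$. Let $G\in\Ac$ and $\tilde G\in\Bc$ with $\|\tilde G-G\|_\Hc\le t\le\sqrt R$, and set $\tau:=\e t$.

Let $(U^*,U)$ now be either $(\Psi^*[g],\Psi[v])$ or $(\Psi^*[v_ig],\psi_i)$. The norms $\Norm{[U^*]_2}_{s,d-\theta}$ and $\Norm{[U]_2}_{s,-\theta}$ are $\lesssim1$ at $G$, and $\lesssim\e^{-1/8}\le\tau^{-1/4}$ at $\tilde G$. By~\eqref{HLS}, $\Norm{[\bb]_\infty}_{d,1}\lesssim\tau$. Since $\frac1d+\frac1s\le\frac12$, identity~\eqref{res} and Lemma~\ref{lem:w}(ii) give
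\[\Norm{\tilde U^*-U^*}_{2,d-\theta}+\Norm{\tilde U-U}_{2,\theta}\lesssim\tau.\]
Interpolating between the exponents $2$ and $s\ge12$, we deduce
\[\Norm{[\tilde U^*-U^*]_2}_{3,d-\theta}+\Norm{[\tilde U-U]_2}_{3,-\theta}\lesssim\tau^{\frac35}\tau^{-\frac1{10}}=\tau^\frac12.\]
We expand $\tilde F-F$ using the first expression in~\eqref{F}. The first bound controls the terms that are linear in the differences, and the second controls the quadratic term. As $d'\le\frac32$, we get $\Norm{[\tilde F-F]_1}_{d',d-1}\lesssim\tau$. In addition, by~\eqref{HLS} and~\eqref{Fnorm},
\[\Norm{[F:(\nabla h_0(\tilde G)-\nabla h_0(G))]_1}_{d',d-1}\lesssim\eta^{-1}\tau\,\e\sqrt L\lesssim\tau.\]
Hence $|\tilde N_0-N_0|+|\tilde M-M|\lesssim\e^2t$.

By Lemma~\ref{lem:Gauss}(a), $N_0$ and $M$ have Gaussian tails on scale $\e^2$ around their medians, outside an event of probability $\lesssim\exp(-R^{1/C})$. Since both are $\Oc(\e^2\sqrt L)$, this event contributes $\lesssim\e^2$ to their $\Ld^q$ norms for $q\le2L$. The medians are $\lesssim\e^2$ by~\eqref{N0}, and $\lesssim\e^2\sqrt L$, respectively. This proves~\eqref{high}.

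\step6 Conclusion.

\noindent For $2\le q\le L$, we interpolate between~\eqref{N1} and $\|N_1\|_{2q}\lesssim\|M\|_{2q}\lesssim\e^2\sqrt L$:
\[\|N_1\|_q\le\|N_1\|_2^{\frac1{q-1}}\|N_1\|_{2q}^{\frac{q-2}{q-1}}\lesssim\e^2\sqrt L\,e^{-\frac L{20q}}\lesssim\e^2\sqrt q.\]
Together with~\eqref{high} and $\|D\Ec\|_\Hc\le N_0+N_1$, this concludes the proof.\qed

\section{Proof of the main results}

We denote by $\Theta_q:=\sqrt q\,\e\nu_*(R)\delta+q\delta^2$ the claimed size of $\|E^\e\|_q$.

\subsection{Proof of Theorem~\ref{th:up}: Upper bound}
The energy estimate and Lemma~\ref{lem:GNO}(a) give $|\Ec|\lesssim(1+\e r_*(0))^{d/2}$. Let $0<\beta_0\le\beta\wedge d$, with $\beta_0<d$ if $\beta=d$. Then $\pi_*(r)\gtrsim(r/R)^{\beta_0}\pi_*(R)$ for $r\ge R$. Since $\|\pi_*(r_*)\|_q\lesssim q$, we obtain for all $q\ge1$ and $0<\e\le1$,
\begin{equation}\label{crude}
\|E^\e\|_q\le2\|\Ec\|_q\lesssim(1+q\delta^2)^{\frac d{2\beta_0}}.
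\end{equation}
This settles the case $\e\simeq1$. With $\beta_0=\frac d2$, it also settles the range $q\ge\delta^{-2}$ when $\beta\ge\frac d2$.

Let now $\e\ll1$ and $q\le\delta^{-2}$. Set $\Bc:=\Omega_0\cap\{r_*(0)\le R\}$, and let $m$ be a median of $\Ec$. Proposition~\ref{prop:main} and Lemma~\ref{lem:Gauss}(a) give for all $t\ge1$,
\[\Pm\big[\Bc\cap\{|\Ec-m|>C(t\,\e\mu_*(R)\delta+t^2\delta^2)\}\big]\le2e^{-\frac12(t-1)^2}.\]
Moreover, by~\eqref{crude},
\[\|(\Ec-m)\mathbf1_{\Bc^c}\|_q\lesssim\Pm[\Bc^c]^\frac1{2q}\lesssim\exp\big(-\tfrac1{Cq\delta^2}\big)\lesssim q\delta^2.\]
Hence $\|E^\e\|_q\le2\|\Ec-m\|_q\lesssim\sqrt q\,\e\mu_*(R)\delta+q\delta^2$. This is $\lesssim\Theta_q$ unless $\beta=2<d$ and $q\le L$. In that case, Proposition~\ref{prop:crit} and Lemma~\ref{lem:Gauss}(c) give $\|E^\e\|_q\lesssim q\e^2\simeq\Theta_q$.\qed

\subsection{Proof of Theorem~\ref{th:low}: Lower bound}\label{sec:low}
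We return to macroscopic variables. Let $G_1,G_2$ be independent scalar Gaussian fields with covariance $c_1(x):=(1+|x|^2)^{-\beta/2}$. For some $x_0\ne0$, which is chosen in Step~3 if $\beta>2$, set $G:=(G_1,G_2,G_2(\cdot+x_0))$ and
\[\Aa_z:=\tfrac12(\Id+zB),\qquad B:=\tfrac12\operatorname{diag}\big((1+\sin G_2(\cdot+x_0))\sin G_1,\ \sin G_2,\ 0,\dots,0\big).\]
Take a nonzero $u_0\in C^\infty_c(\R^d)$, and $\chi\in C^\infty_c(\R^d)$ equal to $1$ on its support. Set $f:=-\frac12\nabla u_0$, $g:=\chi e_1$, and $\varphi:=\nabla_2u_0$.

\step1 Reduction to two explicit variables.

\noindent For complex $|z|\le\frac12$, the equation with coefficients $\Aa_z$ is a real system of two equations that satisfies~\eqref{ell} with $\lambda=\frac14$. Theorem~\ref{th:up} thus bounds the corresponding error by $\|E_z\|_q\lesssim\Theta_q$, uniformly in $z$. By Neumann series, in $\Ld^2(\R^d)$ for the solutions and in $\Ld^2(\Omega)$ for the correctors, $E_z=\sum_nz^nE^{(n)}$ is analytic with values in $\Ld^2(\Omega)$. Cauchy's formula gives $\|E^{(n)}\|_q\lesssim2^n\Theta_q$.

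Since $\E[B]=0$, we have $\bar\Aa_z=\frac12\Id+O(z^2)$. With $T_0:=\nabla(-\triangle)^{-1}\nabla\cdot$ and $B_\e:=B(\frac\cdot\e)$, it follows that $E^{(0)}=E^{(1)}=0$ and that $E^{(2)}$ is the centered version of
\[\tfrac12\int g\cdot B_\e[T_0,\nabla_iu_0](B_\e e_i).\]
It suffices to prove $\|E^{(2)}\|_q\gtrsim\Theta_q$. Indeed, we then get $\|E_z\|_q\ge(\frac1Cz^2-Cz^3)\Theta_q$, and we fix a small $z>0$ independent of $\e$ and $q$.

Let $S_l:=\sin G_l(\frac\cdot\e)$, and let $K$ be the Fourier multiplier with symbol $\mathfrak t(\xi):=-\xi_1\xi_2/|\xi|^2$. Set $W:=\chi[K,\varphi]S_2$ and
\[X_1:=\int S_1W,\qquad X_2:=\int S_1\,S_2(\cdot+\e x_0)\,W.\]
The part of $8E^{(2)}$ that is odd in $G_1$ equals $X_1+X_2$. Moreover $X_1$ is odd in $G_2$ and $X_2$ is even. As sign changes preserve the law,
\begin{equation}\label{X12}
\|X_1\|_q+\|X_2\|_q\lesssim\|E^{(2)}\|_q\lesssim\Theta_q.
\end{equation}

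We collect a few facts. Writing $c_1$ as a mixture of Gaussians, its spectral density is a constant multiple of $\int_0^\infty t^{(\beta-d)/2-1}e^{-t-|\xi|^2/(4t)}dt$. The spectral density $\hat c_\e$ of $c_\e:=c_1(\frac\cdot\e)$ therefore satisfies
\begin{equation}\label{spec}
\hat c_\e\gtrsim\delta^2\quad\text{on any fixed ball, and on $B_{2\sqrt R}$ if $\beta\ge d$.}
\end{equation}
The field $S_l$ has covariance $e^{-1}\sinh c_\e$, hence a spectral density $\varrho_\e=\e^d\varrho_1(\e\cdot)\ge e^{-1}\hat c_\e$. The stationary field $KS_2$ is defined spectrally, and is the limit in $\Ld^2(\Omega)$ obtained by truncating the kernel of $K$ smoothly at infinity. Finally, $[K,\varphi]$ maps $e^{i\xi\cdot x}$ to $e^{i\xi\cdot x}\mathfrak s(x,\xi)$, where
\[\mathfrak s(x,\xi):=(2\pi)^{-d}\int e^{i\xi'\cdot x}\big(\mathfrak t(\xi+\xi')-\mathfrak t(\xi)\big)\hat\varphi(\xi')\,d\xi'.\]
By Taylor's formula and the homogeneity of $\mathfrak t$,
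\begin{equation}\label{symb}
|\mathfrak s(x,\xi)|\lesssim|\xi|^{-1},\qquad|\mathfrak s(x,\xi)+i\nabla\mathfrak t(\xi)\cdot\nabla\varphi(x)|\lesssim|\xi|^{-2}.
\end{equation}

\step2 Proof that $\|X_1\|_q\gtrsim q\delta^2$.

\noindent The operator $\chi[K,\varphi]$ has a nonzero kernel. By density, there are real Schwartz functions $\zeta_1,\zeta_2$ with compactly supported Fourier transforms such that $\int\chi\zeta_1[K,\varphi]\zeta_2=1$. By~\eqref{spec}, their norms in the Cameron--Martin space of $G_l(\frac\cdot\e)$ are $\simeq(\int|\hat\zeta_l|^2/\hat c_\e)^{1/2}\lesssim\delta^{-1}$. Set $\tau:=\frac1C\sqrt q\,\delta\le\frac1C$ with $C$ large. We apply Lemma~\ref{lem:Gauss}(b) to the shifts $\tau\zeta_l$, and use $\E[\sin(G_l+t)]=e^{-1/2}\sin t$:
\[\|X_1\|_q\gtrsim\int\chi\sin(\tau\zeta_1)[K,\varphi]\sin(\tau\zeta_2)=\tau^2+O(\tau^4)\gtrsim q\delta^2.\]
This concludes the proof if $\beta<2$ or $\beta=2<d$, since then $\e\nu_*(R)\simeq\delta$.

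\step3 Proof that $\|X_2\|_q\gtrsim\sqrt q\,\e\delta$ for $\beta>2$.

\noindent We have $\E[X_2|G_1]=\int\chi m_\e S_1$, where
\[m_\e(x):=\int e^{-i\xi\cdot x_0}\,\mathfrak s(x,\tfrac\xi\e)\,\varrho_1(\xi)\,d\xi.\]
Note that $\int|\xi|^{-1}\varrho_1\simeq\int|x|^{1-d}\sinh c_1<\infty$. By~\eqref{symb} and dominated convergence, $\frac1\e m_\e$ converges uniformly to $m_0\cdot\nabla\varphi$, with $m_0:=-i\int e^{-i\xi\cdot x_0}\varrho_1\nabla\mathfrak t$. The function $\varrho_1\nabla\mathfrak t$ is integrable, odd, and nonzero, so we can choose $x_0$ such that $m_0\in\R^d\setminus\{0\}$. Then $\chi\,m_0\cdot\nabla\varphi\not\equiv0$. Choose $\zeta$ as in Step~2 with $\int\chi\zeta\,m_0\cdot\nabla\varphi=1$. With $\tau$ as there, Lemma~\ref{lem:Gauss}(b) gives for $\e\ll1$,
\[\|X_2\|_q\gtrsim\int\chi m_\e\sin(\tau\zeta)\gtrsim\e\tau.\]
Together with Step~2, this concludes the proof if $\beta>2$ and $d>2$.

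\step4 The case $d=2\le\beta$.

\noindent Here $\Theta_q\simeq\sqrt q\,A+q\delta^2$ with $A:=\delta^2\sqrt L$. By Step~2, it suffices to prove $\|X_1\|_q\gtrsim\sqrt q\,A$ for $q\le L$. Set $N:=\|W\|_{c_\e}$. We have
\[\E[N^2]\simeq\iint\big|\widehat{\chi\mathfrak s(\cdot,\xi)}(\xi')\big|^2\,\hat c_\e(\xi+\xi')\,\varrho_\e(\xi)\,d\xi'd\xi.\]
We restrict the integral to $|\xi'|\le1\le|\xi|\le\sqrt R$. The quadratic form $e\mapsto\int_{B_1}|e\cdot\xi'|^2|\hat\varphi(\xi')|^2d\xi'$ is positive definite, so~\eqref{spec} and~\eqref{symb} yield
\[\E[N^2]\gtrsim\delta^4\int_{1\le|\xi|\le\sqrt R}\big(|\nabla\mathfrak t(\xi)|^2-C|\xi|^{-4}\big)d\xi\gtrsim A^2.\]
On the other hand, $N^2\le e\,\E[X_1^2|G_2]$, so that $\|N\|_3\lesssim A$ by~\eqref{X12}. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{PZ}
\E\Big[\frac{N^2}{N+A}\Big]\ge\frac{\E[N^2]^2}{\E[N^2(N+A)]}\gtrsim A.
\end{equation}

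Conditionally on $G_2$, we shift $G_1(\frac\cdot\e)$ by $k:=\sqrt q\,(N+A)^{-1}c_\e*W$, whose Cameron--Martin norm is at most $\sqrt q$. By Lemma~\ref{lem:Gauss}(b),
\[\|X_1\|_q\gtrsim\E\int W\sin k\ge\sqrt q\,\E\Big[\frac{N^2}{N+A}\Big]-\E\int|W||k|^3.\]
The kernel of $[K,\varphi]$ is bounded by $j(x-y)$, where $j:=C(|\cdot|^{-1}\wedge|\cdot|^{-2})\in\Ld^{20/11}(\R^2)$. Since $c_\e\le\e^{9/5}|\cdot|^{-9/5}$, Lemma~\ref{lem:Gauss}(c) and the Hardy--Littlewood--Sobolev inequality give $\|W(x)\|_4\lesssim\e^{9/10}$. As $\int_{B_C}c_\e\lesssim\delta^2$ and $q\le L$, we also have $\|k(x)\|_4\lesssim\e^{9/10}$ on the support of $\chi$. Hence $\E\int|W||k|^3\lesssim\e^{18/5}\ll A$, and~\eqref{PZ} concludes the proof.\qed

\subsection{Proof of Corollary~\ref{cor}}
Set $A:=\e\nu_*(R)\delta$. For $\beta\ne d$, the definitions give $\delta^{2/\gamma_*}\lesssim A\lesssim\delta^{2/\gamma_*}\sqrt{1+L}$, and $1\le\gamma_*<2$. If $q\delta^2\le1$, Theorem~\ref{th:up} yields
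\[\|E^\e\|_q\lesssim\sqrt q\,A+(q\delta^2)^{1/\gamma_*}\lesssim q^{1/\gamma_*}A.\]
If $q\delta^2\ge1$, we use~\eqref{crude} with $\beta_0=d$ for $\beta>d$, and the truncation for $\beta<d$. This gives $A\|\mathcal C^\e\|_q\lesssim(q\delta^2)^{1/2}\lesssim q^{1/\gamma_*}A$. Thus $\|\mathcal C^\e\|_q\lesssim q^{1/\gamma_*}$ for all $q\ge2$, which is the first claim.

In the example of Theorem~\ref{th:low}, take $q=\frac12\delta^{-2}$, so that $\|E^\e\|_q\simeq\|E^\e\|_{2q}\simeq1$. The Paley--Zygmund inequality gives $\Pm[|E^\e|\ge\frac1C]\ge\exp(-C\delta^{-2})$. A uniform exponential bound with exponent $\gamma$ therefore forces $A^{-\gamma}\lesssim\delta^{-2}$ as $\e\downarrow0$, and hence $\gamma\le\gamma_*$.\qed

\begin{thebibliography}{99}
\bibitem{AK} S. Armstrong and T. Kuusi. Elliptic homogenization from qualitative to quantitative. arXiv:2210.06488.
\bibitem{AKM} S. Armstrong, T. Kuusi, and J.-C. Mourrat. The additive structure of elliptic homogenization. \emph{Invent. Math.} 208, 2017.
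\bibitem{BG} P. Bella and A. Giunti. Green's function for elliptic systems: moment bounds. \emph{Netw. Heterog. Media} 13, 2018.
\bibitem{Bog} V.~I. Bogachev. \emph{Gaussian measures}. American Mathematical Society, 1998.
\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 1975.
\bibitem{CGQ} N. Clozeau, A. Gloria, and S. Qi. Quantitative homogenization for log-normal coefficients. arXiv:2403.00168.
\bibitem{DFG} M. Duerinckx, J. Fischer, and A. Gloria. Scaling limit of the homogenization commutator for Gaussian coefficient fields. arXiv:1910.04088.
\bibitem{DGO1} M. Duerinckx, A. Gloria, and F. Otto. The structure of fluctuations in stochastic homogenization. arXiv:1602.01717.
\bibitem{DGO2} M. Duerinckx, A. Gloria, and F. Otto. Robustness of the pathwise structure of fluctuations in stochastic homogenization. arXiv:1807.11781.
\bibitem{DO} M. Duerinckx and F. Otto. Higher-order pathwise theory of fluctuations in stochastic homogenization. arXiv:1903.02329.
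\bibitem{FO} J. Fischer and F. Otto. Sublinear growth of the corrector in stochastic homogenization: optimal stochastic estimates for slowly decaying correlations. arXiv:1508.00025.
\bibitem{FrO} P. Friz and H. Oberhauser. A generalized Fernique theorem and applications. \emph{Proc. Amer. Math. Soc.} 138, 2010.
\bibitem{GNO1} A. Gloria, S. Neukamm, and F. Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.} 88, 2020. arXiv:1409.2678.
\bibitem{GNO2} A. Gloria, S. Neukamm, and F. Otto. Quantitative estimates in stochastic homogenization for correlated coefficient fields. \emph{Anal. PDE} 14, 2021. arXiv:1910.05530.
\bibitem{GO} A. Gloria and F. Otto. The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations. arXiv:1510.08290.
\bibitem{MO} D. Marahrens and F. Otto. Annealed estimates on the Green function. \emph{Probab. Theory Related Fields} 163, 2015.
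\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal approximations with Malliavin calculus}. Cambridge University Press, 2012.
\end{thebibliography}

\end{document}
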